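\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SC}{\operatorname{\mathsf{SC}}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}

\title{A Short Proof that Two Candidates\\ Beat Metric Distortion 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No single candidate can guarantee metric distortion below $3$. Seddighin and Seddighin recently proved that a lottery over two candidates can, by a margin whose reciprocal is a tower of exponentials of height about $4000$. We give a short, self-contained proof of their theorem with margin $10^{-49}$. It uses the Plurality Veto process, one application of the minimax theorem, and one case distinction. As in their result, the lottery can be found in polynomial time.
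\end{abstract}

\section{Introduction}

A voting rule sees how the voters order the candidates, but not how much they care. The \emph{distortion} of a rule measures what this costs: it is the worst-case ratio between the social cost of the rule's choice and that of the best candidate~\cite{pr}. In the \emph{metric} model of Anshelevich et al.~\cite{abeps}, the costs are distances in a hidden metric space that contains both the voters and the candidates.

Without randomization, the best possible distortion is $3$. The lower bound appears in~\cite{abeps}, and the upper bound is due to Gkatzelis, Halpern, and Shah~\cite{ghs}. Kizilkaya and Kempe~\cite{kk} then attained it with the very simple Plurality Veto rule.

With randomization, Charikar, Ramakrishnan, Wang, and Wu~\cite{crww} achieved $2.753$. A series of improvements~\cite{frank,ye,shah,stable} has brought this down to $2.1248$, close to the lower bound of $2.1126$~\cite{cr}.

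These rules place no limit on the support of their lotteries. Cai, Gao, Ramakrishnan, and Wang~\cite{bounded} showed that a uniform draw from a list of constant length already beats $3$, and conjectured that length two is enough. Jia and Peng~\cite{jp} obtained length $164$. Seddighin and Seddighin~\cite{ss} then proved that two candidates suffice if their probabilities are allowed to differ. To our knowledge, theirs is the only proof of this fact so far.

\subsection{Our Contribution}

We give a much shorter proof of the theorem of~\cite{ss}, which also yields a better constant.

\begin{theorem}[Main result, informal]
Every election has a lottery over at most two candidates with metric distortion at most $3-10^{-49}$, and such a lottery can be found in polynomial time.
\end{theorem}

The margin $\eps_*$ in~\cite{ss} satisfies $\log^*(1/\eps_*)\ge4005$, so our statement implies theirs. Their argument combines a zero-sum game with logarithmic penalties, a pair of veto processes with interacting rates, a procedure that reroutes matchings, and a descent through $3000$ approximate blocks of candidates, each at its own scale. We need none of these. We run the ordinary veto process on at most two groups of voters and never alter the resulting matchings. A two-step argument then finishes the proof. The only outside results we invoke are the minimax theorem and, for the algorithm, standard linear programming. Table~\ref{tab:results} lists the relevant bounds.

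\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Reference & Output of the rule & Distortion\\
\hline
\cite{abeps,ghs,kk} & one candidate & $3$ (tight)\\
\cite{stable} & any lottery & $2.1248$\\
\cite{bounded,jp} & uniform draw from a list of constant length & $3-\Omega(1)$\\
\cite{ss} & lottery over two candidates & $3-\eps_*$, with $\log^*(1/\eps_*)\ge4005$\\
\textbf{This work} & lottery over two candidates & $3-10^{-49}$\\
\hline
\end{tabular}
\caption{Upper bounds on metric distortion, by type of output.}\label{tab:results}
\end{table}

\subsection{Related Work}

The closest work is~\cite{ss}, and we reuse several of its ideas. These are: measuring a candidate by the deficiency of a matching certificate; repairing a certificate by moving to a candidate near the optimum; reading an ordinal cluster off a nearly worst-case metric; vetoing separately inside and outside that cluster; and weighting two candidates inversely to their deficiencies. The new steps are a repair that leaves the matching unchanged (Lemma~\ref{lem:slack}(b)), the two-step argument that replaces the penalized game (Section~\ref{sec:gauge}), and the treatment of a single split that replaces the descent (Section~\ref{sec:splitcase}).

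Matching certificates come from~\cite{ghs}, and the veto process, including its weighted form, from~\cite{kk,kkgen}. Grouping candidates by their distance to the optimum goes back to~\cite{cr,crww}. The analysis in~\cite{crww} also separates cases according to whether the voters agree on such groups.

We also use a pair of candidates that no third candidate overwhelmingly beats. Such undominated sets were introduced by Elkind, Lang, and Saffidine~\cite{els}, and Charikar et al.~\cite{six} construct them by sampling from game equilibria. Peters~\cite{peters} observed that the support of any lottery with distortion $3-\Omega(1)$ must be a set of this kind.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elections and Metric Distortion}

There are $n$ voters, forming a set $V$, and $m$ candidates, forming a set $C$. Voter $v$ has a strict order $\succ_v$ on $C$ with first element $\tp(v)$, and $c\succeq_v j$ means $c\succ_v j$ or $c=j$. For $S\subseteq V$, let $\mu(S)=|S|/n$, and let $\E_{u\in S}$ and $\Pr_{u\in S}$ refer to a uniformly random member of $S$. We abbreviate $\mu(\{v:c\succeq_v j\})$ to $\mu(c\succeq j)$, and likewise for $\succ$.

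A \emph{consistent metric} is a pseudometric $d$ on $V\cup C$ in which $c\succ_v j$ implies $d(v,c)\le d(v,j)$. Put $\SC_d(c)=\E_{v\in V}\,d(v,c)$ and $\OPT_d=\min_c\SC_d(c)$. For a lottery $\cD$ over $C$, put $\SC_d(\cD)=\E_{c\sim\cD}\SC_d(c)$. The \emph{distortion} of $\cD$ is the least $\rho\ge1$ such that $\SC_d(\cD)\le\rho\,\OPT_d$ for all consistent $d$, or $\infty$ if there is none. A \emph{two-candidate lottery} is one with support of size at most two.

A \emph{normalized metric} is a consistent metric together with a designated candidate $o$ such that $\SC_d(o)=\OPT_d=1$. In a normalized metric we write
\[
x_c=d(c,o),\qquad y_v=d(v,o),\qquad z_v=x_{\tp(v)},\qquad \Delta_v(c)=d(v,c)-y_v .
\]
The \emph{excess} of $c$ is $\ex(c)=\E_{v\in V}\Delta_v(c)=\SC_d(c)-1$. Note that $\E_{v\in V}\,y_v=1$.

If $\cD$ has distortion greater than $3-\eps$, then $\E_{c\sim\cD}\ex(c)>2-\eps$ in some normalized metric. To see this, take a consistent $d$ with $\SC_d(\cD)>(3-\eps)\OPT_d$, add a small constant to all distances between distinct points so that $\OPT_d>0$, and rescale.

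\begin{observation}\label{obs:basic}
In a normalized metric, if $c\succeq_v j$, then
\[
\Delta_v(c)\le x_j\qquad\text{and}\qquad x_c\le 2y_v+x_j .
\]
Moreover, $\Delta_v(c)\le x_c$, $\ z_v\le2y_v$, and $0\le\ex(c)\le x_c\le\ex(c)+2$ for all $v$ and $c$.
\end{observation}
\begin{proof}
We have $d(v,c)\le d(v,j)\le y_v+x_j$ and $x_c\le y_v+d(v,c)$, which give the displayed bounds. The next two bounds are the cases $j=c$ and $(c,j)=(\tp(v),o)$. For the last, use the optimality of $o$ and average $\Delta_v(c)\le x_c\le\Delta_v(c)+2y_v$ over $v$.
\end{proof}

\subsection{Couplings}

Let $U\subseteq V$ be nonempty. A \emph{coupling onto $U$} is a distribution over pairs $(v,u)$ under which $v$ is uniform on $V$ and $u$ is uniform on $U$. A pair $(v,u)$ is \emph{valid} for a candidate $c$ if $c\succeq_v\tp(u)$. In that case $\Delta_v(c)\le z_u\le2y_u$ by Observation~\ref{obs:basic}. So if all pairs of a coupling onto $V$ are valid for $c$, then $\ex(c)\le2$; this is the familiar proof of distortion $3$.

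\section{Our Results and Techniques}\label{sec:results}

\begin{theorem}[proven in Sections~\ref{sec:overview} and~\ref{sec:computation}]\label{thm:main}
Every election has a two-candidate lottery $\cD$ with
\[
\SC_d(\cD)\le(3-10^{-49})\,\OPT_d\qquad\text{for every consistent metric }d.
\]
Furthermore, a two-candidate lottery of minimum distortion can be found in time polynomial in $n$ and $m$.
\end{theorem}

\subsection{Warm-up: An Undominated Pair}

We start with the one place where we need a game. The following lemma is known: it is the penalty-free case of the pair selection lemma in~\cite{ss}, and~\cite{six} gives a better constant. We include a direct proof.

\begin{lemma}[Undominated pair]\label{lem:pair}
Every nonempty $A\subseteq C$ contains candidates $a_1,a_2$, possibly equal, such that no $c\in A$ is strictly preferred to both by more than $5/6$ of the voters.
\end{lemma}
\begin{proof}
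The zero-sum game on $A$ with payoff $\mu(c\succ j)-\mu(j\succ c)$ is symmetric, so it has value zero. An optimal strategy $P$ (a maximal lottery~\cite{fishburn}) therefore satisfies $\E_{j\sim P}\,\mu(c\succ j)\le1/2$ for all $c\in A$.

Suppose that every pair $a_1,a_2$ has a candidate $c(a_1,a_2)\in A$ violating the lemma. Draw $a_1,a_2,j$ from $P$ and $v$ from $V$, all independently. By symmetry, $v$ strictly prefers $j$ to both $a_1$ and $a_2$ with probability at most $1/3$. Hence $c(a_1,a_2)\succ_v j$ with probability greater than $5/6-1/3=1/2$. Since $c(a_1,a_2)$ is independent of $(j,v)$, this contradicts the choice of $P$.
\end{proof}

\subsection{Overview of the Proof of Theorem~\ref{thm:main}}\label{sec:overview}

We look for a score $\delta$ such that candidates of small score have cost at most about $3$. We also want that, whenever such a candidate has cost close to $3$, another candidate of small score beats it in a landslide. If no two-candidate lottery were good, we could use this twice to beat both members of an undominated pair. The next definition lists the properties we need.

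\begin{definition}[Gauge]\label{def:gauge}
Let $0<\alpha\le1$ and $\delta:C\to[0,\infty)$. In a normalized metric, define the \emph{slack}
\[
g(c)=2-\ex(c)+\delta(c)\,x_c ,
\]
and call $c$ \emph{tight} if $\delta(c)\le\alpha/400$ and $g(c)\le\alpha/400$. The function $\delta$ is an \emph{$\alpha$-gauge} if, in every normalized metric, all slacks are nonnegative and every tight candidate $c$ satisfies:
\begin{enumerate}[label=(G\arabic*)]
\item some candidate $h$ with $x_h\le\alpha$ has $\delta(h)\le\delta(c)+g(c)/\alpha$;
\item every candidate $h$ with $x_h\le\alpha$ has $\mu(c\succeq h)<1/18$.
\end{enumerate}
\end{definition}

Observation~\ref{obs:basic} gives $x_c\le\ex(c)+2=4-g(c)+\delta(c)x_c$. Hence
\begin{equation}\label{eq:five}
g(c)\ge0\ \text{ and }\ \delta(c)\le1/5\qquad\Longrightarrow\qquad x_c\le5 .
\end{equation}

\begin{lemma}[Gauge lemma; proven in Section~\ref{sec:gauge}]\label{lem:gauge}
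If an $\alpha$-gauge $\delta$ satisfies $\min_c\delta(c)\le10^{-7}\alpha^3$, then some two-candidate lottery has distortion at most $3-10^{-7}\alpha^3$.
\end{lemma}

The natural choice of $\delta(c)$ is the probability that a pair in the Plurality Veto coupling is invalid for $c$. This fails to be a gauge only if, in some metric, many voters sit next to the optimum. Such a cluster shows up in the rankings as follows. Throughout, $\beta=10^{-13}$.

\begin{definition}[Split]\label{def:split}
A \emph{split} consists of disjoint sets $U,U'\subseteq V$ and a subset $W\subseteq U$ such that $\mu(W)\ge1/20$, $\ \mu(U')\ge1/20$, $\ \mu(U\cup U')\ge1-\beta$, and
\begin{equation}\label{eq:split}
\tp(w)\succ_u\tp(u')\quad\text{and}\quad\tp(u)\succ_w\tp(u')\qquad\text{for all }w\in W,\ u\in U,\ u'\in U'.
\end{equation}
\end{definition}

When a split exists, we run one veto process for each of its sides $U$ and $U'$. In any metric that matters, one whole side turns out to be far from the optimum, and this supplies the landslide.

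\begin{lemma}[No-split lemma; proven in Section~\ref{sec:nosplit}]\label{lem:nosplit}
An election without a split has a $10^{-14}$-gauge $\delta$ with $\min_c\delta(c)=0$.
\end{lemma}

\begin{lemma}[Split lemma; proven in Section~\ref{sec:splitcase}]\label{lem:split}
An election with a split has a two-candidate lottery of distortion at most $3-10^{-15}$, or a $\frac1{10}$-gauge $\delta$ with $\min_c\delta(c)\le10^{-10}$.
\end{lemma}

\begin{proof}[Proof of the existence part of Theorem~\ref{thm:main}]
If there is no split, Lemmas~\ref{lem:nosplit} and~\ref{lem:gauge} give distortion at most $3-10^{-7}\cdot10^{-42}=3-10^{-49}$. If there is a split, Lemmas~\ref{lem:split} and~\ref{lem:gauge} give distortion at most $3-10^{-15}$.
\end{proof}

\subsection{The Building Blocks}

Both gauges are built from the following coupling.

\begin{lemma}[Veto lemma; proven in Section~\ref{sec:veto}]\label{lem:veto}
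For every nonempty $U\subseteq V$ there is a coupling $\pi_U$ onto $U$ with this property: every nonempty $J\subseteq C$ contains a candidate for which all pairs $(v,u)$ in the support of $\pi_U$ with $\tp(u)\in J$ are valid.
\end{lemma}

Fix one such $\pi_U$ for each $U$. The \emph{deficiency} $\sigma_U(c)$ is the probability under $\pi_U$ that the pair is invalid for $c$. It does not depend on the metric, and the case $J=C$ shows that $\min_c\sigma_U(c)=0$. In a normalized metric, let
\[
g_U(c)=\E_{u\in U}[2y_u]-\ex(c)+\sigma_U(c)\,x_c .
\]

\begin{lemma}[Slack lemma; proven in Section~\ref{sec:veto}]\label{lem:slack}
In a normalized metric, the following hold for all nonempty $U\subseteq V$, all $c\in C$, and all $\alpha>0$.
\begin{enumerate}[label=(\alph*)]
\item $g_U(c)\ge\E_{u\in U}[2y_u-z_u]\ge0$. In particular, $\ex(c)-\sigma_U(c)x_c\le\E_{u\in U}\,z_u$.
\item Some $h$ with $x_h\le\alpha$ has $\sigma_U(h)\le\sigma_U(c)+g_U(c)/\alpha$.
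\item Every $h$ with $x_h\le\alpha$ has $\mu(c\succeq h)\le\Pr_{u\in U}[y_u\le\alpha]+g_U(c)/\alpha$.
\item Every $h$ has $\sigma_U(h)\le\sigma_U(c)+\mu(c\succeq h)$.
\end{enumerate}
\end{lemma}

\section{Proof of the Veto and Slack Lemmas}\label{sec:veto}

\begin{proof}[Proof of Lemma~\ref{lem:veto}]
We run Plurality Veto~\cite{kk} with tokens from $U$ only. Each $u\in U$ owns $n$ tokens labeled $\tp(u)$, and each $v\in V$ gets $|U|$ turns. The turns are played in any order. On its turn, a voter removes a remaining token whose label it ranks lowest. Pick one of the $n|U|$ turns uniformly at random, let $v$ be its player, and let $u$ be the owner of the removed token. This is a coupling onto $U$.

Given $J$, let $c$ be the label of the last token to be removed among those with labels in $J$. (If there are none, any $c\in J$ works.) Whenever a voter $v$ removes a token with label $\tp(u)\in J$, a token labeled $c$ is available, so $c\succeq_v\tp(u)$.
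\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
Draw $(v,u)$ from $\pi_U$ and set
\[
\xi=2y_u-\Delta_v(c)+x_c\cdot\mathbf 1[(v,u)\text{ is invalid for }c].
\]
Then $\E\,\xi=g_U(c)$ and $\xi\ge2y_u-\Delta_v(c)$.

(a) We have $\Delta_v(c)\le z_u$ on valid pairs and $\Delta_v(c)\le x_c$ on all pairs. So $\xi\ge2y_u-z_u\ge0$ always. Take expectations.

(b) For a fixed pair $(v,u)$, the numbers $\ell$ with $\Delta_v(c)\le\ell<2y_u$ form an interval of length at most $\xi$. By averaging, some $\ell\in[0,\alpha]$ has
\[
\Pr[\Delta_v(c)\le\ell<2y_u]\le g_U(c)/\alpha .
\]
Let $h$ be the candidate that Lemma~\ref{lem:veto} gives for $J=\{j:x_j\le\ell\}$, a set that contains $o$. Consider a pair in the support that is valid for $c$ but invalid for $h$. Then $\tp(u)\notin J$, so $\ell<z_u\le2y_u$. Also $c\succeq_v\tp(u)\succ_v h$, so $\Delta_v(c)\le x_h\le\ell$. Such pairs thus have probability at most $g_U(c)/\alpha$.

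(c) If $c\succeq_v h$ and $y_u>\alpha$, then $\xi\ge2y_u-x_h>\alpha$. By Markov's inequality, this has probability at most $g_U(c)/\alpha$.

(d) If a pair is valid for $c$ but invalid for $h$, then $c\succeq_v\tp(u)\succ_v h$.
\end{proof}

\section{Proof of the Gauge Lemma}\label{sec:gauge}

Let $\eps=10^{-7}\alpha^3$, $\ \theta=\alpha/5000$, and $A=\{c:\delta(c)\le\theta\}$. Assume for a contradiction that all two-candidate lotteries have distortion greater than $3-\eps$. We show that a candidate of very small score and an arbitrary member of $A$ are both beaten by a single candidate whose score is still very small.

\begin{claim}\label{clm:merge}
Let $\eps\le t\le\theta/2$, let $\delta(c)\le t$, and let $a\in A$. Then some candidate $h$ satisfies
\[
\delta(h)\le23t/\alpha,\qquad\mu(c\succeq h)<1/18,\qquad\mu(a\succeq h)<1/18 .
\]
\end{claim}
\begin{proof}
Elect $a$ with probability $r=t/\theta\le1/2$, and $c$ otherwise. By assumption, $(1-r)\ex(c)+r\ex(a)>2-\eps$ in some normalized metric. In this metric $x_c,x_a\le5$ by~\eqref{eq:five}, so
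\[
(1-r)\,g(c)+r\,g(a)\le\eps+5(1-r)\,\delta(c)+5r\,\delta(a)\le11t .
\]
Slacks are nonnegative, so $g(a)\le11t/r=11\theta$ and $g(c)\le22t\le11\theta$. As $11\theta\le\alpha/400$, both $a$ and $c$ are tight. Property (G1) for $c$ gives $h$ with $x_h\le\alpha$ and $\delta(h)\le t+22t/\alpha\le23t/\alpha$. Property (G2) for $c$ and for $a$ gives the other two bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
Choose $c_0$ with $\delta(c_0)\le\eps$. Then $c_0\in A$, so Lemma~\ref{lem:pair} gives an undominated pair $a_1,a_2$ in $A$. Claim~\ref{clm:merge} for $c_0$ and $a_1$, with $t=\eps$, yields $c_1$ with $\delta(c_1)\le23\eps/\alpha\le\theta/2$. Claim~\ref{clm:merge} for $c_1$ and $a_2$, with $t=23\eps/\alpha$, yields $c_2$ with $\delta(c_2)\le529\eps/\alpha^2\le\theta$. Thus $c_2\in A$.

Each of the comparisons $c_1\succ_v a_1$, $\ c_2\succ_v c_1$, and $c_2\succ_v a_2$ fails for less than $1/18$ of the voters. So more than $5/6$ of the voters prefer $c_2$ to both $a_1$ and $a_2$, contradicting the choice of this pair.
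\end{proof}

\section{Proof of the No-Split and Split Lemmas}

\subsection{Proof of Lemma~\ref{lem:nosplit}}\label{sec:nosplit}

Let $\alpha=10^{-14}$ and $\delta=\sigma_V$. Then $\min_c\delta(c)=0$, and the slack $g$ equals $g_V$. Parts (a) and (b) of Lemma~\ref{lem:slack} give $g\ge0$ and (G1).

To prove (G2), fix a normalized metric and a tight candidate $c$, and let $W=\{v:y_v\le\alpha\}$. If $\mu(W)<1/20$, then Lemma~\ref{lem:slack}(c) gives (G2), since $1/20+1/400<1/18$. We show that $\mu(W)\ge1/20$ would produce a split. For $\ell\in[2\alpha,1]$, let
\[
U=\{v:2y_v\le\ell\},\qquad U'=\{v:z_v>\ell+2\alpha\}.
\]
Then $W\subseteq U$, and $U\cap U'=\emptyset$ because $z_v\le2y_v$. Three conditions remain.

\emph{The rankings.} Let $w\in W$, $u\in U$, and $u'\in U'$. By Observation~\ref{obs:basic}, $\tp(u')\succeq_u\tp(w)$ would imply $z_{u'}\le2y_u+z_w$, and $\tp(u')\succeq_w\tp(u)$ would imply $z_{u'}\le2y_w+z_u$. Both right-hand sides are at most $\ell+2\alpha<z_{u'}$. Hence~\eqref{eq:split} holds.

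\emph{The size of $U'$.} Draw $(v,u)$ from $\pi_V$. If the pair is valid for $c$ and $u\notin U'$, then $\Delta_v(c)\le z_u\le1+2\alpha$. Otherwise $\Delta_v(c)\le x_c$, and $x_c\le5$ by~\eqref{eq:five}. Taking expectations,
\[
2-g(c)=\ex(c)-\delta(c)x_c\le1+2\alpha+5\mu(U').
\]
Since $g(c)\le\alpha/400$, we get $\mu(U')\ge1/20$.

\emph{The size of $U\cup U'$.} A voter $v$ lies outside $U\cup U'$ exactly when $z_v-2\alpha\le\ell<2y_v$. For $\ell$ uniform in $[2\alpha,1]$, Lemma~\ref{lem:slack}(a) bounds the expected fraction of such voters by
\[
\frac{\E_{v\in V}[2y_v-z_v]+2\alpha}{1-2\alpha}\le\frac{g(c)+2\alpha}{1-2\alpha}\le3\alpha<\beta .
\]
So some $\ell$ gives a split, contrary to the hypothesis. \qed

\subsection{Proof of Lemma~\ref{lem:split}}\label{sec:splitcase}

Fix a split $(U,U',W)$, and let $p=\mu(U)$ and $q=\mu(U')$. Thus $p,q\ge1/20$ and $p+q\ge1-\beta$. Our gauge is
\[
\delta(c)=p\,\sigma_U(c)+q\,\sigma_{U'}(c)+\beta .
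\]
For candidates $a,b$ and a normalized metric, let $\Gamma(a,b)=p\,g_U(a)+q\,g_{U'}(b)$. Both terms are nonnegative by Lemma~\ref{lem:slack}(a). Since $U$ and $U'$ are disjoint and $\E_{v\in V}\,y_v=1$,
\begin{equation}\label{eq:budget}
0\le\Gamma(a,b)\le2-p\ex(a)-q\ex(b)+p\,\sigma_U(a)x_a+q\,\sigma_{U'}(b)x_b .
\end{equation}
The first claim is the key step. We use it once with $a=b$, and once with the winners of the two veto processes.

\begin{claim}[One side is far]\label{clm:far}
Suppose that $\ex(a)-\sigma_U(a)x_a\ge0.9$ and $\Gamma(a,b)\le1/100$ in a normalized metric. Then:
\begin{enumerate}[label=(\roman*)]
\item for some $S\in\{U,U'\}$, all $v\in S$ have $y_v>1/10$;
\item some $h$ with $x_h\le1/10$ has $\delta(h)\le p\,\sigma_U(a)+q\,\sigma_{U'}(b)+\beta+10\,\Gamma(a,b)$.
\end{enumerate}
\end{claim}
\begin{proof}
(i) Suppose that $u\in U$ and $u'\in U'$ have $y_u,y_{u'}\le0.1$. Then $z_{u'}\le0.2$. By Lemma~\ref{lem:slack}(a),
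\[
\mu(W)\cdot\min_{w\in W}(2y_w-z_w)\le p\,\E_{v\in U}[2y_v-z_v]\le p\,g_U(a)\le1/100 ,
\]
so some $w\in W$ has $2y_w\le z_w+0.2$. Now apply Observation~\ref{obs:basic} to the two comparisons in~\eqref{eq:split}. The first gives $z_w\le2y_u+z_{u'}\le0.4$, so $2y_w\le0.6$. The second gives $z_v\le2y_w+z_{u'}\le0.8$ for every $v\in U$. By Lemma~\ref{lem:slack}(a), $\ex(a)-\sigma_U(a)x_a\le0.8$, a contradiction.

(ii) We use Lemma~\ref{lem:slack} with $\alpha=1/10$. Suppose that $S=U$. Part (b) for $U'$ and $b$ gives $h$ with $x_h\le1/10$ and $\sigma_{U'}(h)\le\sigma_{U'}(b)+10g_{U'}(b)$. No voter of $U$ has $y_v\le1/10$, so parts (c) and (d) for $U$ and $a$ give $\sigma_U(h)\le\sigma_U(a)+10g_U(a)$. Add these inequalities with weights $q$ and $p$. If $S=U'$, exchange the roles of $(U,a)$ and $(U',b)$.
\end{proof}

\begin{claim}\label{clm:isgauge}
The function $\delta$ is a $\frac1{10}$-gauge.
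\end{claim}
\begin{proof}
Fix a normalized metric. By~\eqref{eq:budget} and $0\le\ex(c)\le x_c$, every candidate $c$ satisfies
\[
0\le\Gamma(c,c)\le2-(1-\beta)\ex(c)+(\delta(c)-\beta)\,x_c\le g(c).
\]
Now let $c$ be tight, that is, $\delta(c),g(c)\le1/4000$. Then $\ex(c)\ge2-g(c)$, $\ \sigma_U(c)\le20\,\delta(c)\le1/200$, and $x_c\le5$ by~\eqref{eq:five}. So Claim~\ref{clm:far} applies with $a=b=c$. Its part (ii) gives (G1). For (G2), take the side $S$ from part (i). By Lemma~\ref{lem:slack}(c), every $h$ with $x_h\le1/10$ has
\[
\mu(c\succeq h)\le10\,g_S(c)\le200\,\Gamma(c,c)\le1/20<1/18 .\qedhere
\]
\end{proof}

It remains to find either a good lottery or a candidate of small score.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Choose $a$ and $b$ with $\sigma_U(a)=\sigma_{U'}(b)=0$. Elect $b$ with probability $q-\beta$, and $a$ with the remaining probability, which is at most $p+2\beta$. (The small bias toward $a$ will force $\ex(a)$ to be large.) If this lottery has distortion at most $3-10^{-15}=3-\beta/100$, we are done. Otherwise, its expected excess is greater than $2-\beta/100$ in some normalized metric. There, by~\eqref{eq:budget},
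\[
2-\beta/100<(p+2\beta)\ex(a)+(q-\beta)\ex(b)\le2-\Gamma(a,b)+2\beta\ex(a)-\beta\ex(b),
\]
and therefore
\begin{equation}\label{eq:bias}
\Gamma(a,b)+\beta\ex(b)<\beta/100+2\beta\ex(a).
\end{equation}
By~\eqref{eq:budget}, $\ex(a)\le2/p\le40$, so~\eqref{eq:bias} gives $\Gamma(a,b)\le81\beta$. Also $\ex(a)\ge0.9$: otherwise~\eqref{eq:bias} would give $\ex(b)<1.81$, and the expected excess of the lottery would be below $1.81$.

Claim~\ref{clm:far}(ii) now provides a candidate $h$ with $\delta(h)\le\beta+810\beta<10^{-10}$. Together with Claim~\ref{clm:isgauge}, this proves the lemma.
\end{proof}

\section{Computing the Lottery}\label{sec:computation}

The algorithm is the duality argument of~\cite{ss}; see~\cite{gkm,ps} for the same approach to unrestricted lotteries.

View a metric as a vector $d$ indexed by the unordered pairs of distinct points of $V\cup C$. The consistent metrics form a cone $\{d:Md\ge0\}$, where the $O((n+m)^3)$ rows of $M$ have entries in $\{0,\pm1\}$ and express nonnegativity, the triangle inequalities, and consistency. Write $\SC_d(c)=s_c^\top d$.

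Fix $a,b\in C$ and $\rho\ge1$. The lottery with probability $r$ on $a$ and $1-r$ on $b$ has distortion at most $\rho$ exactly when, for each $o\in C$, the form $(\rho s_o-rs_a-(1-r)s_b)^\top d$ is nonnegative on this cone. By Farkas' lemma, this is equivalent to the existence of vectors $\lambda_o\ge0$ with
\[
\rho\,s_o-r\,s_a-(1-r)\,s_b=M^\top\lambda_o\qquad\text{for all }o\in C .
\]
These equations are linear in $\rho$, $r$, and the $\lambda_o$. Minimizing $\rho$ subject to them, $\rho\ge1$, and $0\le r\le1$ is thus a linear program of polynomial size. We solve it for every pair $a,b$ and keep the best feasible solution. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusion and Open Problems}

The theorem of Seddighin and Seddighin follows from a gauge and an undominated pair. One veto process provides the gauge when the election has no split. When it has a split, two veto processes provide either the gauge or a good lottery. Two questions remain open.

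\begin{itemize}
\item Can the two probabilities be equal, as conjectured in~\cite{bounded}? Our proof uses unequal probabilities both in Claim~\ref{clm:merge} and in Lemma~\ref{lem:split}.
\item What is the best distortion achievable with two candidates? It is at least $7/3$ (see~\cite{peters,jp}). We did not optimize our constants, but closing this gap will surely need further ideas.
\end{itemize}

\section*{Use of AI}

This paper and its proofs were produced by Claude, an AI model. They have not been checked by a human referee or a proof assistant.

\begin{thebibliography}{99}

\bibitem{pr} A.~D. Procaccia and J.~S. Rosenschein. The distortion of cardinal preferences in voting. In \emph{CIA}, 2006.

\bibitem{abeps} E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron. Approximating optimal social choice under metric preferences. \emph{Artificial Intelligence}, 264:27--51, 2018.

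\bibitem{ghs} V.~Gkatzelis, D.~Halpern, and N.~Shah. Resolving the optimal metric distortion conjecture. In \emph{FOCS}, 2020.

\bibitem{kk} F.~E. Kizilkaya and D.~Kempe. Plurality Veto: A simple voting rule achieving optimal metric distortion. In \emph{IJCAI}, 2022.

\bibitem{crww} M.~Charikar, P.~Ramakrishnan, K.~Wang, and H.~Wu. Breaking the metric voting distortion barrier. \emph{Journal of the ACM}, 71(6), 2024.

\bibitem{frank} F.~Frank. An improved bound for the randomized metric distortion problem. arXiv:2608.17863, 2026.

\bibitem{ye} Q.~Ye. Half veto, half maximal lottery, five-halves distortion. arXiv:2608.21202, 2026.

\bibitem{shah} N.~Shah. Draw, then draw: The metric distortion of random-size stable lotteries. arXiv:2608.29308, 2026.

\bibitem{stable} Z.~Cai, F.~Frank, J.~Hastings, P.~Ramakrishnan, K.~Wang, and Q.~Ye. Stable voting rules on the edge of optimal metric distortion. arXiv:2609.08259, 2026.

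\bibitem{cr} M.~Charikar and P.~Ramakrishnan. Metric distortion bounds for randomized social choice. In \emph{SODA}, 2022.

\bibitem{bounded} Z.~Cai, D.~D. Gao, P.~Ramakrishnan, and K.~Wang. Distortion of metric voting with bounded randomness. In \emph{EC}, 2026. arXiv:2602.08871.

\bibitem{jp} J.~Jia and B.~Peng. Robust lottery compression for metric voting: A transfer principle for bounded randomness. arXiv:2608.26854, 2026.

\bibitem{ss} M.~Seddighin and S.~Seddighin. Beating metric distortion 3 by randomizing over two candidates. arXiv:2611.39974, 2026.

\bibitem{kkgen} F.~E. Kizilkaya and D.~Kempe. Generalized veto core and a practical voting rule with optimal metric distortion. In \emph{EC}, 2023.

\bibitem{els} E.~Elkind, J.~Lang, and A.~Saffidine. Condorcet winning sets. \emph{Social Choice and Welfare}, 44(3):493--517, 2015.

\bibitem{six} M.~Charikar, A.~Lassota, P.~Ramakrishnan, A.~Vetta, and K.~Wang. Six candidates suffice to win a voter majority. In \emph{STOC}, 2025.

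\bibitem{peters} J.~Peters. Two observations on metric distortion and Condorcet winning sets. arXiv:2606.14144, 2026.

\bibitem{fishburn} P.~C. Fishburn. Probabilistic social choice based on simple voting comparisons. \emph{Review of Economic Studies}, 51(4):683--692, 1984.

\bibitem{gkm} A.~Goel, A.~K. Krishnaswamy, and K.~Munagala. Metric distortion of social choice rules: Lower bounds and fairness properties. In \emph{EC}, 2017.

\bibitem{ps} H.~Pulyassary and C.~Swamy. On the randomized metric distortion conjecture. arXiv:2111.08698, 2021.

\end{thebibliography}

\end{document}
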